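\documentclass[aps,prb,twocolumn]{revtex4-2}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\Draw}{\textsc{Draw}}
\newcommand{\Chk}{\textsc{Check}}

\begin{document}

\title{Certified direct sampling of complex landscapes at any
temperature:\\ a sufficient equilibration test for Ising spin glasses}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Low-temperature configurations of a spin glass can be generated by a
heuristic and then reweighted, but reweighting does not reveal valleys
which the heuristic never visits. We give a test which bounds the
weight of these valleys: a sampled configuration must be found again
after the couplings have been changed slightly. For Gaussian couplings
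on any graph and at any temperature $T\ge0$, we prove that a
polynomial number of such trials certifies a small disorder-averaged
total-variation error, whatever heuristic is used. Sufficiently
accurate samplers pass the test.

Missing valleys can also be recovered. In three dimensions and at
fixed $T>0$, a sampler which reaches an inverse-polynomial share of
the Gibbs weight can be made to reach nearly all of it, with overhead
$\exp[O(L^{3/2}\sqrt{\ln L})]$. For $\pm J$ couplings the test is
shown to be sufficient up to a relaxation time, which we do not bound.
\end{abstract}

\maketitle

\section{Introduction}

Numerical statements about the spin-glass phase rest on the assumption
that the simulation has reached equilibrium. The usual evidence is
that estimates from different initial conditions agree~\cite{bhatt},
or that they stop changing when the run or the population is
enlarged~\cite{wang2015}. For Gaussian couplings one also checks an
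identity between the energy and the link overlap, proposed by
Katzgraber, Palassini and Young (KPY)~\cite{kpy}. This is the
criterion of the recent simulations which reached $L=16$ at
$T=0.2$~\cite{chilin}. All these conditions are necessary for
equilibrium, but they do not imply it.

Hartmann and Ricci-Tersenghi~\cite{hrt} proposed to avoid slow
dynamics by sampling directly. They collect low-energy configurations
with a heuristic, group them into clusters, estimate the entropy of
each cluster, and draw from the clusters with their Gibbs weights.
This corrects the relative weights of the clusters which were found.
The weight of the others is judged from the saturation of the results,
and the authors note that their method is therefore not exact. The
same gap affects later direct samplers, such as autoregressive
networks~\cite{wu}, and ground-state heuristics.

The rigorous alternatives are limited. Transfer-matrix contraction of
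an $L^3$ lattice costs $\exp[\Theta(L^2)]$, an order which cannot be
improved in the worst case under the exponential time
hypothesis~\cite{zhang}, although branch and bound helps in
practice~\cite{bbtn}. Coupling from the past is exact when it stops,
but requires all initial conditions to coalesce~\cite{chanal,peron}.
Bidirectional Monte Carlo (MC)~\cite{grosse} bounds the error of an
annealing run, but needs an exact equilibrium configuration as input.
For general Markov chains, deciding convergence is computationally
hard~\cite{bbm}.

Here we show that the disorder average makes a rigorous test possible
without any reference solution. We sample a configuration, perturb the
couplings, and ask whether an independent run still reaches that
configuration. The idea is that the couplings for which a given
configuration is typical form a set without bottlenecks. If an
algorithm reaches the configuration on one sizable part of this set
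and misses it on another, the boundary between the parts is large, and
small perturbations detect it. An algorithm which passes therefore
reaches almost everything or almost nothing. The second possibility is
excluded by adding the bonds one at a time.

Several ingredients are known. The log-concavity of Gaussian couplings
conditioned on a Gibbs sample, combined with gauge symmetry, has
recently been used to determine free energies and overlap
laws~\cite{ho,mmp,almp}. Passing from isoperimetry to a flow across a
boundary is standard for random walks in convex bodies~\cite{ls}.
Testing a program by induction on its input, and correcting it by calls
on related inputs, go back to Blum, Luby and Rubinfeld~\cite{blr}. To
our knowledge, neither a sufficient equilibration test with polynomial
overhead nor the recovery of missed weight has been obtained before
for a spin glass at low temperature.

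We consider $N$ spins $\sigma_i=\pm1$ on a graph with $M$ bonds, with
\begin{equation}
H_J(\sigma)=-\sum_{e}J_e\sigma_e ,\qquad
\sigma_e=\sigma_i\sigma_j\ \text{ for } e=\langle i,j\rangle .
\end{equation}
The periodic cubic lattice has $M=3L^3$. The $J_e$ are independent
standard Gaussians, except where $\pm J$ couplings are named. With
$\beta=1/T$, the Gibbs law is
$\mu_J(\sigma)=e^{-\beta H_J(\sigma)}/Z_J$. At $T=0$ it is uniform on
the ground states (GS). The symbol $\E$ averages over the disorder and
all random numbers. We assume exact real arithmetic.

Our main result, Theorem~\ref{th:cert}, certifies that the output of a
direct sampler is within total-variation distance $\varepsilon$ of
$\mu_J$, on average over $J$. For fixed $T$ and $\varepsilon$ this
takes $O(M^{3/2}\ln M)$ calls if $T>0$ and $O(M^2\ln M)$ calls if
$T=0$. Nothing is assumed about the heuristic or about the nature of
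the spin-glass phase. Theorem~\ref{th:repair} gives a post-processing
step which recovers weight that the heuristic misses. Both theorems
concern Gaussian couplings. For the $\pm J$ couplings simulated in
Ref.~\cite{hrt} we obtain a weaker statement,
Proposition~\ref{pr:pm}.

A simple example shows why a new test is needed. Let a program return
a GS with probability $p$ and a uniformly random configuration
otherwise. The KPY criterion requires
$\E H/M+(1-\E q_l)/T=0$, where $q_l$ is the link overlap per bond of
two independent outputs. If $-e_0<0$ is the mean GS energy per bond,
the left side equals $-pe_0+(1-p^2)/T$, which vanishes for some
$p\in(0,1)$. This program does not sample the Gibbs law. Yet it
satisfies the identity exactly, and its averages do not drift.

Section~\ref{sec:alg} describes the sampler and the test.
Section~\ref{sec:res} states and proves the guarantees, and
Sec.~\ref{sec:sum} discusses their scope.

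\section{Algorithms}
\label{sec:alg}

The method has five steps:
\begin{enumerate}
\item Apply a random gauge transformation and run the heuristic.
\item Generate configurations together with estimates of their
probabilities.
\item Filter the configurations according to their weights.
\item Test whether they are recaptured after a change of the
couplings.
\item If weight is missing, pool the samplers of many perturbed
realizations and repeat steps 3 and 4.
\end{enumerate}
We first take $T>0$.

In step 1 we choose $\chi\in\{\pm1\}^N$ uniformly and work with the
couplings $J^\chi_{ij}=J_{ij}\chi_i\chi_j$. Configurations are
multiplied by $\chi$ on input and on output. Any heuristic may now be
run, for instance a genetic algorithm, parallel tempering, or the
training of a network. We call this the \emph{preparation}. It sees
only the graph, the temperature, the couplings and fresh random
numbers.

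In step 2 the prepared data define a \emph{direct sampler}, which
consists of two routines. The forward routine returns a configuration
$\sigma$ and a number $v>0$, with law $F(\sigma,dv)$. The backward
routine is given $\sigma$ and returns $v\ge0$, with law
$B(dv|\sigma)$. We require
\begin{equation}
F(\sigma,dv)=v\,B(dv|\sigma).
\label{eq:fb}
\end{equation}
In particular, the backward value $v$ is an unbiased estimate of the
probability of generating $\sigma$. The weight of a run is
$w=e^{-\beta H_J(\sigma)}/v$.

Equation~(\ref{eq:fb}) holds with $v=q(\sigma)$ whenever the output
law $q$ can be evaluated. This includes autoregressive networks. With
exact cluster sizes and membership tests it also includes the method
of Ref.~\cite{hrt}, where $q$ is the Gibbs law restricted to the listed
clusters.

Entropy estimates can be avoided by using
annealing~\cite{crooks,neal}. Let $p_0$ be a positive law which can be
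sampled and evaluated, such as a mixture of product laws centered on
the heuristic's configurations. Let $p_1,\dots,p_m=e^{-\beta H_J}$ be
positive functions, and let $P_j$ be an MC kernel in detailed balance
with $p_j$. The forward routine draws $\sigma^0$ from $p_0$ and
$\sigma^j$ from $P_j(\sigma^{j-1},\cdot)$. It returns $\sigma^m$ with
\[
w=\prod_{j=1}^m\frac{p_j(\sigma^{j-1})}{p_{j-1}(\sigma^{j-1})},
\qquad v=\frac{p_m(\sigma^m)}{w}.
\]
The backward routine starts at $\sigma^m$, applies the kernels in
reverse order, and evaluates the same expressions. Detailed balance
gives
\begin{multline*}
w\,p_0(\sigma^0)\prod_jP_j(\sigma^{j-1},\sigma^j)\\
=p_m(\sigma^m)\prod_jP_j(\sigma^j,\sigma^{j-1}),
\end{multline*}
which implies Eq.~(\ref{eq:fb}). None of these MC runs has to
equilibrate.

Step 3 builds two procedures, \Draw\ and \Chk. Each call of either
procedure makes its own preparation, followed by $n_0$ pilot forward
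runs whose total weight we call $K$. Then $\Draw(J)$ makes further
forward runs, accepts each with probability $\min(1,w/K)$, and returns
the first accepted configuration. $\Chk(J,\sigma)$ makes one backward
run from $\sigma$ and accepts with probability $\min(1,K/w)$.

Let $\nu_J$ be the output law of \Draw, and let $a_J(\sigma)$ be the
probability that \Chk\ accepts. For a fixed preparation and fixed $K$,
Eq.~(\ref{eq:fb}) gives
\begin{multline*}
\int F(\sigma,dv)\min(1,w/K)\\
=\frac{Z_J}{K}\,\mu_J(\sigma)\int B(dv|\sigma)\min(1,K/w).
\end{multline*}
Thus \Draw\ samples $\mu_J$ times the acceptance probability of \Chk,
divided by a normalization which is at most one. Averaging over the
preparation and $K$ yields
\begin{equation}
\nu_J(\sigma)\ge\mu_J(\sigma)\,a_J(\sigma).
\label{eq:dom}
\end{equation}
We define the \emph{captured weight} $u$ and the \emph{missing weight}
$\delta$ by
\begin{equation}
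u=1-\delta=\E\sum_\sigma\mu_J(\sigma)\,a_J(\sigma).
\end{equation}
By Eq.~(\ref{eq:dom}), the total-variation error satisfies
\begin{equation}
\E\,\|\nu_J-\mu_J\|_{\rm TV}\le\delta .
\label{eq:tv}
\end{equation}

At $T=0$, steps 2 and 3 are simpler. \Draw\ returns the heuristic's
best configuration, with each connected component of the graph flipped
at random. $\Chk(J,\sigma)$ runs the heuristic afresh and accepts if it
finds an energy at most $H_J(\sigma)$. For almost every $J$ the GS is
unique up to component flips. Hence Eqs.~(\ref{eq:dom}) and
(\ref{eq:tv}) hold again, and $\delta$ is the probability that the
heuristic fails to find a GS.

Step 4 is the test. Order the bonds, and let $G_k$ consist of all $N$
spins and the first $k$ bonds. Quantities on $G_k$ carry the index
$k$. On $G_0$, \Draw\ returns a uniform configuration and \Chk\ always
accepts, so $u_0=1$. For $k=1,\dots,M$ we make two kinds of trials.

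\emph{Trial A.} On $G_k$, draw Gaussian couplings $Y$ of variance
$1-s^2$ and set
\begin{equation}
J=Y+s\xi,\qquad J'=Y+s\xi',
\label{eq:pair}
\end{equation}
where $\xi,\xi'$ are independent standard Gaussian vectors. Let
$\sigma=\Draw(J)$. A \emph{loss} occurs if $\Chk(J',\sigma)$ rejects.
Its probability is $\ell_k$.

\emph{Trial B.} Draw $J$ on $G_k$, and obtain $\sigma$ from \Draw\ on
$G_{k-1}$, omitting the last bond $e$. A loss occurs if
$J_e\sigma_e>0$ and $\Chk(J,\sigma)$ rejects on $G_k$. Its probability
is $\ell'_k$.

Given a tolerance $0<\varepsilon\le1/5$ and a risk $0<\alpha<1$, we
choose
\begin{equation}
\begin{gathered}
s=\begin{cases}\min\{1/8,\;T/(4\sqrt M)\},&T>0,\\
\varepsilon/(8M),&T=0,\end{cases}\\
\ell_*=\min\Big\{\frac{\varepsilon s}{120},\frac{\varepsilon^2}{64}\Big\},
\qquad n=\Big\lceil\frac{12}{\ell_*}\ln\frac{2M}{\alpha}\Big\rceil .
\end{gathered}
\label{eq:par}
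\end{equation}
Each of the $2M$ trials is repeated $n$ times independently. The
sampler \emph{passes} if no series has more than $n\ell_*/2$ losses.
This takes $4Mn$ calls. Each call, taken alone, receives an ordinary
Gaussian realization on one of the $G_k$, so the heuristic never has
to solve specially constructed instances.

Step 5 applies for $T>0$ and uses a larger value of $s$, fixed in
Theorem~\ref{th:repair}. Given $J$, draw $Y$ from its conditional law
in Eq.~(\ref{eq:pair}), which is Gaussian with mean $(1-s^2)J$ and
variance $s^2(1-s^2)$. Prepare independent direct samplers for the
$n_1$ realizations $J^{(i)}=Y+s\xi^{(i)}$, with independent
$\xi^{(i)}$. The \emph{pooled} backward routine runs all $n_1$
backward routines and returns the mean $\bar v$ of their outputs $v_i$.
The pooled forward routine picks $i$ uniformly and obtains
$(\sigma,v_i)$ from the $i$th forward routine. It obtains the other
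$v_j$ by backward runs and returns $(\sigma,\bar v)$. The joint law of
$\sigma$ and all $v_j$ is then
\[
\frac1{n_1}\sum_iv_i\prod_jB_j(dv_j|\sigma)
=\bar v\prod_jB_j(dv_j|\sigma),
\]
so the pooled sampler again satisfies Eq.~(\ref{eq:fb}).

\section{Results}
\label{sec:res}

We begin by showing that step 3 wastes little. Say that a direct
sampler \emph{covers a share $c$ with factor $R\ge1$} if
$v\ge\mu_J(\sigma)/R$ with probability at least $c$. Here $J$ is
random, $\sigma$ is drawn from $\mu_J$, and $v$ comes from a fresh
preparation and a backward run from $\sigma$.

\begin{lemma}
\label{le:filter}
Suppose that a share $1-\eta$ is covered with factor $R$, where
$0<\eta\le1/4$. Take $n_0=\lceil16R\ln(1/\eta)\rceil$. Then
$\delta\le4\eta$. Outside an event of probability $4\eta$, \Draw\ needs
on average at most $2n_0/\eta$ runs after the pilot.
\end{lemma}

\begin{proof}
The covering event is $w\le RZ_J$. By Markov's inequality, its
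probability given $J$ and the preparation is at least $1/2$, except
with probability $2\eta$. Assume that it is. By Eq.~(\ref{eq:fb}), the
variable $w\mathbf 1\{w\le RZ_J\}/(RZ_J)\in[0,1]$ then has forward mean
at least $1/(2R)$. Its sum over the pilot has mean at least
$8\ln(1/\eta)>2$, so the Chernoff bound gives $K\ge RZ_J$ except with
probability $\eta$. In that case \Chk\ accepts on the covering event.
Hence $\delta\le\eta+3\eta$.

The conditional mean of $K$ is at most $n_0Z_J$, so
$K\le n_0Z_J/\eta$ except with a further probability $\eta$. A forward
run is then accepted with probability at least
$Z_J/(2K)\ge\eta/(2n_0)$.
\end{proof}

The difficulty is that the covered share is unknown, because its
definition involves exact Gibbs samples. The next theorem relates the
missing weight to the observable loss probability.

\begin{theorem}
\label{th:gap}
Consider trial A on a graph with at most $M$ bonds, with loss
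probability $\ell$ and $0<s\le1/8$. If $T>0$, assume
$s\le T/(4\sqrt M)$ and put $b=0$. If $T=0$, put $b=2sM$. Then, for
every heuristic,
\begin{equation}
\min(u,\delta)\le\frac{60\,\ell}{s}+2\sqrt\ell+b .
\label{eq:gap}
\end{equation}
Conversely, $\ell\le\delta$ at $T=0$. For $T>0$ and every $p>1$,
\begin{equation}
\ell\le\delta+e^{(p-1)/8}\,\delta^{1-1/p}.
\label{eq:conv}
\end{equation}
\end{theorem}

We use four standard facts. Log-concave functions may vanish outside a
convex set, and $\Phi$ is the standard normal distribution function.

(i) The convolution of a log-concave function with a Gaussian is
log-concave~\cite{prekopa}.

(ii) If a law has a log-concave density relative to a Gaussian of
covariance $s^2I$, its variance along any unit vector is at most
$s^2$~\cite{bl}.

(iii) If a law $Q$ has a log-concave density relative to the standard
Gaussian, the $t$-neighborhood of a set $S$ has probability at least
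$\Phi(\Phi^{-1}(Q(S))+t)$~\cite{bakry,caffarelli}.

(iv) A centered $\lambda$-Lipschitz function $X$ of a standard
Gaussian vector satisfies $\E e^{pX}\le e^{p^2\lambda^2/2}$ for all
real $p$~\cite{ledoux}.

Fact (iii) has the following consequence. Let two sets at distance at
least $s$ have probabilities $m_0$ and $m_1$, and let $m_*$ be the
probability of the remainder. Since
$\Phi'\ge\sqrt{2/\pi}\,\min(\Phi,1-\Phi)$, we get
\begin{equation}
m_*\ge\sqrt{2/\pi}\;s\,\min(m_0,m_1).
\label{eq:iso}
\end{equation}

\begin{proof}[Proof of Theorem~\ref{th:gap}]
\emph{Fixing the gauge.} Let $+$ be the all-plus configuration, and put
$f(\tau)=\mu_\tau(+)$ and $a(\tau)=a_\tau(+)$. Gauge invariance gives
$\mu_J(\sigma)=f(J^\sigma)$. The randomization in step 1 gives
$a_J(\sigma)=a(J^\sigma)$. The standard Gaussian law $\gamma$ is
invariant under $J\mapsto J^\sigma$. If $\sigma$ is drawn from $\mu_J$,
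then $\tau=J^\sigma$ therefore has the law
\begin{equation}
\rho(d\tau)=2^Nf(\tau)\,\gamma(d\tau),
\label{eq:rho}
\end{equation}
and $u=\rho(a)$. Here and below $Q(a)$ denotes the mean of $a$ under
$Q$.

The function $f$ is log-concave. For $T>0$ this holds because
$\ln f=\beta\sum_e\tau_e-\ln Z_\tau$ and $\ln Z_\tau$ is convex. At
$T=0$, $f$ is almost everywhere a constant times the indicator of the
convex cone $\mathcal C$ of couplings for which $+$ is a GS.

Let $\gamma_y$ be the Gaussian law with mean $y$ and covariance $s^2I$.
Define
\[
r_y=\frac{f}{\gamma_y(f)},\qquad \rho_y=r_y\gamma_y,
\]
\[
h(y)=\rho_y(a),\qquad g(y)=\gamma_y(a).
\]
Let $\tilde\rho$ be the law of $Y$ reweighted by $2^N\gamma_Y(f)$. By
(i) it has a log-concave density relative to $\gamma$. Moreover
$\rho=\int\rho_y\,\tilde\rho(dy)$, so $\tilde\rho(h)=u$.

Given $Y$, the couplings $J$ and $J'$ are independent. With
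Eq.~(\ref{eq:dom}) and gauge invariance we obtain
\begin{align}
\ell&\ge\E\sum_\sigma\mu_J(\sigma)a_J(\sigma)[1-a_{J'}(\sigma)]
\nonumber\\
&=2^N\E\,f(J)a(J)[1-a(J')]
=\tilde\rho\big(h(1-g)\big).
\label{eq:flow}
\end{align}

\emph{Comparing $g$ and $h$.} We claim that there is a convex set $D$
with $\tilde\rho(D)\ge1-b$ on which $\gamma_y(r_y^2)\le2$.

For $T>0$ we have
$\partial_e\ln f=\beta(1-\langle\sigma_e\rangle)\in[0,2\beta]$, where
$\langle\cdot\rangle$ is the thermal average. Thus
\begin{equation}
X=\ln f(y+s\xi)-\gamma_y(\ln f)
\label{eq:X}
\end{equation}
is a Lipschitz function of $\xi$ with constant
$\lambda=2s\beta\sqrt M$. Jensen's inequality gives $r_y\le e^X$, and
(iv) gives
\begin{equation}
\gamma_y(r_y^2)\le e^{2\lambda^2}.
\label{eq:r2}
\end{equation}
Since $\lambda\le1/2$, we may take $D$ to be the whole space.

For $T=0$ we have $\gamma_y(r_y^2)=1/\gamma_y(\mathcal C)$. Take
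$D=\{y:\gamma_y(\mathcal C)\ge1/2\}$, which is convex by (i). By
Markov's inequality, $1-\tilde\rho(D)\le2p_c$, where
\[
p_c=\int[1-\gamma_y(\mathcal C)]\,\tilde\rho(dy)
\]
is the probability that a GS of $J$ is not a GS of $J'$.

To bound $p_c$, join $J$ to $J'$ by the path
$J\cos\theta+\zeta\sin\theta$, $0\le\theta\le\theta_0$. Here $\zeta$ is
an independent standard Gaussian vector and $\cos\theta_0=1-s^2$, so
$\theta_0\le2s$. At each $\theta$ the position and the velocity are
independent standard Gaussian vectors. The function
$\Psi=\beta^{-1}\ln Z$, at any finite $\beta$, is convex. The
Hilbert--Schmidt norm of its Hessian is therefore at most the trace.
Gaussian integration by parts gives
\begin{align*}
\E|\nabla\Psi(J)-\nabla\Psi(J')|
&\le\theta_0\,\E\operatorname{tr}\nabla^2\Psi(J)\\
&=\theta_0\,\E\sum_eJ_e\langle\sigma_e\rangle\le2sM .
\end{align*}
As $\beta\to\infty$, $\nabla\Psi$ converges boundedly and almost surely
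to the vector $(\sigma_e)$ of the GS. Distinct vectors of this kind are
at distance at least $2$. Hence $p_c\le sM$, which proves the claim.

On $D$, the Cauchy--Schwarz inequality gives
$(1-h)^2=[\gamma_y(r_y(1-a))]^2\le2(1-g)$. Equation~(\ref{eq:flow})
then implies
\begin{equation}
\int_Dh(1-h)^2\,d\tilde\rho\le2\ell .
\label{eq:two}
\end{equation}
So, if $\ell$ is small, $h$ is mostly close to $0$ or to $1$.

\emph{Excluding that both values occur.} Differentiating the Gaussian
factor in $\rho_y$ gives
\begin{equation}
\nabla h(y)=s^{-2}\Cov_{\rho_y}(\tau,a).
\label{eq:grad}
\end{equation}
By (ii) and $\Var a\le1/4$, we have $|\nabla h|\le1/(2s)$. No
regularity of $a$ is needed for this. The sets $D\cap\{h\le1/4\}$ and
$D\cap\{h\ge3/4\}$ are thus at distance at least $s$. Let $m_0,m_1$ be
their $\tilde\rho$-probabilities, and let $m_*$ be that of the rest of
$D$. Since $D$ is convex, Eq.~(\ref{eq:iso}) holds for $\tilde\rho$
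conditioned on $D$. By homogeneity it also holds for these three
numbers.

For $1/4<h<3/4$ we have $h(1-h)^2\ge3/64$. Hence
$m_*\le128\,\ell/3$, and
\[
m_*+\min(m_0,m_1)\le\frac{128\,\ell}{3}
\Big(1+\frac{\sqrt{\pi/2}}{s}\Big)\le\frac{60\,\ell}{s}.
\]
Furthermore, $\min(h,1-h)^2\le2h(1-h)^2$ on $[0,1]$. By
Eq.~(\ref{eq:two}) and Cauchy--Schwarz,
$\int_D\min(h,1-h)\,d\tilde\rho\le2\sqrt\ell$. Therefore
\begin{align*}
u=\tilde\rho(h)&\le b+m_1+m_*+2\sqrt\ell,\\
\delta=\tilde\rho(1-h)&\le b+m_0+m_*+2\sqrt\ell .
\end{align*}
The smaller of these two bounds gives Eq.~(\ref{eq:gap}).

\emph{The converse.} At $T=0$ a loss requires the heuristic to fail on
$J'$, so $\ell\le\delta$. For $T>0$, replacing $\nu_J$ by $\mu_J$ costs
at most $\delta$, so $\ell\le\delta+\tilde\rho(1-g)$. H\"older's
inequality gives
\[
1-g=\rho_y\Big(\frac{1-a}{r_y}\Big)
\le(1-h)^{1-1/p}\big[\gamma_y(r_y^{1-p})\big]^{1/p}.
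\]
Write $r_y=e^X/\gamma_y(e^X)$ and apply (iv) to both factors. This
yields $\gamma_y(r_y^{1-p})\le e^{p(p-1)\lambda^2/2}$. Now
$\lambda\le1/2$ and Jensen's inequality give Eq.~(\ref{eq:conv}).
\end{proof}

Theorem~\ref{th:gap} leaves open whether $u$ is close to $1$ or close
to $0$. Trial B decides this.

\begin{theorem}
\label{th:cert}
Consider Gaussian couplings on any graph with $M$ bonds, any $T\ge0$
and any heuristic. Run the test with the parameters~(\ref{eq:par}).

(a) If $\delta_M>\varepsilon$, the sampler passes with probability at
most $\alpha$. In particular, this is so whenever
$\E\|\nu_J-\mu_J\|_{\rm TV}>\varepsilon$.

(b) If $\delta_k\le(\ell_*/12)^2$ for all $k$, the sampler passes with
probability at least $1-\alpha$.
\end{theorem}

\begin{proof}
Let $e$ be the last bond of $G_k$. We drop the subscript $J$. Adding a
satisfied bond cannot lower the Gibbs weight of a configuration:
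\begin{equation}
\mu_k(\sigma)\ge\mu_{k-1}(\sigma)\quad\text{if }J_e\sigma_e>0 .
\label{eq:mono}
\end{equation}
Indeed, its Boltzmann factor is multiplied by $e^{\beta|J_e|}$, and $Z$
by no more than that. The case $T=0$ follows by taking the limit. The
sign of $J_e$ is independent of everything on $G_{k-1}$. Using
Eqs.~(\ref{eq:mono}) and (\ref{eq:dom}), we find
\begin{align}
u_k&\ge\E\sum_\sigma\mathbf 1\{J_e\sigma_e>0\}\,
\mu_{k-1}(\sigma)a_{k-1}(\sigma)a_k(\sigma)\nonumber\\
&\ge\tfrac12u_{k-1}-\ell'_k .
\label{eq:step}
\end{align}

Suppose that all $\ell_k$ and $\ell'_k$ are at most $\ell_*$. By
Theorem~\ref{th:gap},
\[
\min(u_k,\delta_k)\le\frac\varepsilon2+\frac\varepsilon4
+\frac\varepsilon4=\varepsilon\quad\text{for all }k.
\]
If $\delta_{k-1}\le\varepsilon$, Eq.~(\ref{eq:step}) gives
$u_k\ge2/5-\ell_*>\varepsilon$. The minimum must then be $\delta_k$, so
$\delta_k\le\varepsilon$. Since $\delta_0=0$, induction gives
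$\delta_M\le\varepsilon$. The errors do not accumulate, because
Theorem~\ref{th:gap} restores the bound after every bond.

If $\delta_M>\varepsilon$, some trial therefore has loss probability
above $\ell_*$. By the Chernoff bound, its series shows at most
$n\ell_*/2$ losses with probability at most $e^{-n\ell_*/8}\le\alpha$.
This proves (a).

For (b), the converse part of Theorem~\ref{th:gap}, with $p=2$, gives
$\ell_k\le3\sqrt{\delta_k}\le\ell_*/4$. Equations~(\ref{eq:tv}) and
(\ref{eq:mono}) give $\ell'_k\le\delta_{k-1}+\delta_k\le\ell_*/4$. Each
of the $2M$ series thus fails with probability at most
$e^{-n\ell_*/12}\le\alpha/(2M)$.
\end{proof}

The certificate controls all bounded observables at once. If
$\delta_M\le\varepsilon$, the joint law of $J$ and two independently
drawn replicas is within $2\varepsilon$ of the equilibrium law. The
disorder-averaged distributions of the spin overlap, the box overlap
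and the link overlap then have systematic error at most $2\varepsilon$
in total variation. The same bound holds for the weight $x_{0.5}$ of
$|q|\le0.5$ studied in Ref.~\cite{hrt}. At $T=0$ the certificate states
that the heuristic finds an exact GS of a random realization with
probability at least $1-\varepsilon$, although no lower bound on any
energy has been computed.

We turn to samplers which miss most of the weight. Reweighting cannot
help here, but step 5 does.

\begin{theorem}
\label{th:repair}
Let $T>0$, and let a direct sampler cover a share $c>0$ with factor
$R$. For $0<\eta<1$ put
\[
t=\sqrt{2\ln\frac{3}{c\eta}},\qquad\kappa=t\beta\sqrt M ,
\]
and assume $t<\beta\sqrt M$. Then the pooled sampler with
$s^2=t/(\beta\sqrt M)$ and $n_1=\lceil e^{18\kappa}\rceil$ covers a
share $1-\eta$ with factor $Re^{43\kappa}$.
\end{theorem}

\begin{proof}
We keep the notation of the proof of Theorem~\ref{th:gap}, but now
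$a(\tau)$ is the probability that a backward run from $+$, for
couplings $\tau$, gives $v\ge f(\tau)/R$. Thus $\tilde\rho(h)\ge c$. We
have $t^2/s^2=\kappa$, $\lambda^2=4\kappa$ and $\kappa>t^2>2$. In
particular $e^{-\kappa}\le\eta/3$.

Transform all couplings by the Gibbs sample $\sigma$. Then $Y$ becomes
a vector $y$ with law $\tilde\rho$. Given $y$, the transformed $J$ has
law $\rho_y$, and the transformed $J^{(i)}$ are independent with law
$\gamma_y$. We call them $\tau$ and $\tau^{(i)}$.

First we bound $h(y)$ from below. Let $x$ be the centered component of
$\tau$ along a unit vector. Fact (ii) applies to all exponential tilts
of $\rho_y$, so $\rho_y(e^{px})\le e^{p^2s^2/2}$. Jensen's inequality
for the law $a\rho_y/h$ gives
\[
\exp[p\,\rho_y(ax)/h]\le e^{p^2s^2/2}/h .
\]
Optimizing over $p$ and using Eq.~(\ref{eq:grad}), we find
$|\nabla\ln h|\le\psi/s$, where $\psi=\sqrt{2\ln(1/h)}$. So $\psi$ is
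Lipschitz with constant $1/s$.

The set $\{h\ge c/2\}$ has $\tilde\rho$-probability at least
$c/2\ge\Phi(-t)$, and $\psi\le t$ on it. By (iii), its
$2t$-neighborhood has probability at least $\Phi(t)\ge1-\eta/3$. In
this neighborhood $\psi\le3t/s$, that is, $h\ge e^{-9\kappa/2}$. Fix
such a $y$. Cauchy--Schwarz and Eq.~(\ref{eq:r2}), which holds for all
$s$, give
\[
g\ge h^2e^{-8\kappa}\ge e^{-17\kappa}.
\]

By (iv), the variable $X$ of Eq.~(\ref{eq:X}) is below $-12\kappa$ with
$\gamma_y$-probability at most $e^{-18\kappa}$. The same bound holds
for $X>12\kappa$. Each index $i$ therefore satisfies both
\[
v_i\ge f(\tau^{(i)})/R\quad\text{and}\quad X(\tau^{(i)})\ge-12\kappa
\]
with probability at least $e^{-17\kappa}/2$, independently of the
others. The probability that no index does is at most
$\exp(-e^\kappa/2)\le\eta/3$. Cauchy--Schwarz also gives
\[
\rho_y(X>12\kappa)\le e^{4\kappa}e^{-9\kappa}\le\eta/3 .
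\]
Outside the three exceptional events, some $i$ has
$v_i\ge e^{-24\kappa}f(\tau)/R$. Since $n_1\le e^{19\kappa}$, it
follows that $\bar v\ge f(\tau)/(Re^{43\kappa})$.
\end{proof}

Consider the cubic lattice at fixed $T>0$. Suppose that a
polynomial-time direct sampler covers an inverse-polynomial share,
with a polynomial factor, on each $G_k$. Theorem~\ref{th:repair} and
Lemma~\ref{le:filter} turn it into a sampler which meets the condition
of Theorem~\ref{th:cert}(b). With high probability, sampling and
certification together then cost $\exp[O(L^{3/2}\sqrt{\ln L})]$, which
is asymptotically below the cost of exact contraction. The exponent
remains $o(L^2)$ even if the covered share is only $e^{-o(L)}$. The
hypothesis on the sampler need not be verified, because
Theorem~\ref{th:cert}(a) does not depend on it.

Finally, let the couplings be independent signs $J_e=\pm1$, and let
$T>0$. Steps 1--3, Lemma~\ref{le:filter} and Eq.~(\ref{eq:step}) remain
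valid. In trial A we now obtain $J'$ by flipping one uniformly chosen
bond of $J$. Define $\rho$ by Eq.~(\ref{eq:rho}), with $\gamma$ uniform
on $\{\pm1\}^M$. Let $t_{\rm rel}$ be the inverse spectral gap of the
single-bond Metropolis chain $P$ for $\rho$. It depends on the graph
and on $T$, but not on the heuristic.

\begin{proposition}
\label{pr:pm}
For $\pm J$ couplings and every heuristic,
\[
\frac{u\,\delta}{\max(t_{\rm rel},e^{4\beta})}\le\ell
\le(1+e^{4\beta})\,\delta .
\]
\end{proposition}

\begin{proof}
Flipping a bond changes each Gibbs weight by a factor of at most
$e^{4\beta}$. Together with Eq.~(\ref{eq:tv}) this gives the upper
bound. It also shows that $P$ moves with probability at least
$e^{-4\beta}$.

Write $a=a(\tau)$ and $a'=a(\tau')$ for the acceptance probabilities of
\Chk. The argument for Eq.~(\ref{eq:flow}) gives
\[
\ell\ge\sum_{\tau\ne\tau'}\rho(\tau)P(\tau,\tau')\,a(1-a').
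\]
By reversibility we may replace $a(1-a')$ by its symmetric part,
\[
\tfrac12\big[(a-a')^2+a(1-a)+a'(1-a')\big].
\]
Hence $\ell\ge\Var_\rho(a)/t_{\rm rel}+e^{-4\beta}\rho(a(1-a))$. The
lower bound follows from $\Var_\rho(a)+\rho(a(1-a))=u\delta$.
\end{proof}

A small loss probability is thus a necessary condition for small
missing weight in the $\pm J$ model. Any upper bound on $t_{\rm rel}$
for the graphs $G_k$ makes the test sufficient, by the induction in
Theorem~\ref{th:cert}. We have no polynomial bound at low temperature,
because log-concavity does not exclude bottlenecks on the discrete
cube.

\section{Summary}
\label{sec:sum}

We have given a form of direct sampling whose systematic error can be
bounded rigorously from observed data. In the method of Hartmann and
Ricci-Tersenghi the weight of the unvisited part of the landscape had
to be judged from saturation. For Gaussian couplings it can be
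certified with polynomially many calls, on any graph, at any
temperature and for any heuristic. At $T>0$ it can also be recovered,
provided the heuristic reaches a share that is not too small.

These results have limits. The certificate concerns the disorder
average and not a prescribed realization. We do not show that a fast
low-temperature sampler exists, and we draw no conclusion about the
shape of $P(q)$. Parallel tempering is covered as a source of
configurations for step 1, but its raw output at $T>0$ is not
certified. The constants were chosen for short proofs and are too large
for present simulations; we report no numerical tests. For $\pm J$
couplings, a polynomial-cost certificate has been reduced to a
polynomial bound on one relaxation time, which remains open.

\end{document}
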